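# The hedgehog transfer matrix: strings with corners and a complete system of eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In solv-int/9704013, Korepanov joined a string with a particle and obtained formal eigenstates of the hedgehog transfer matrix. Here we find the whole spectrum of that matrix on a planar or cylindrical lattice of any finite size, with a vacuum entering through the boundary. On the infinite lattice this gives an eigenstate for a string with any number of corners and for any eigenvalue outside an explicit discrete set. We also prove that, outside this set, the construction accounts for all eigenstates.

## Introduction

The model studied here is built from the static solution of the tetrahedron equation [6, 7]. Korepanov found particle-like and string-like eigenstates for its "hedgehog" transfer matrix $T$ [1–3]. In [4] he married the two kinds, obtaining a string that is born at one point and has a nontrivial multiplier. Paper [5] treats several such open strings, and a closed string with one birth and one death; see also the review [8]. These married states are formal sums on the infinite lattice. Finite lattices, and strings with further births and deaths, are left open in [5].

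Later work deals with related spectral problems. It includes a Bethe ansatz for three layers of the Zamolodchikov model [10], spectral equations for the $q$-oscillator kagome lattice [11], and free-parafermion spectra in the quantized six-vertex model [12]. We know of no earlier complete spectrum or completeness theorem for $T$ on lattices of arbitrary size in both directions.

The idea of this paper is to count the *corners* of a string. If a vacuum enters a finite lattice, $T$ becomes triangular in a basis containing the strings, and each corner contributes the same factor to the eigenvalue. This holds for every product vacuum fixed by the hedgehog. It also controls all the sums needed on the infinite lattice. Our finite lattices have a boundary, and we do not solve the torus.

Several tools are borrowed. Vacuum vectors and their flips along lines come from [1, 6], and propagating product vectors through a vertex goes back to Baxter [13]. The ordering of sites is that of cascaded quantum systems [14]. The passage from a finite to an infinite lattice follows the Lax–Phillips scheme [15], with Sarason's argument on compressions [16]. Sums over an orbit of $T$ appear already in [1].

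Sections 1 and 2 describe the operator and the strings, and Section 3 solves the finite lattice. In Section 4 we construct eigenstates on the infinite lattice, and in Section 5 we prove their completeness. Section 6 gives closed strings a second free multiplier. Section 7 is a discussion.

## 1. Tetrahedron equation: the static solution and its vacua

Let $X,Y,Z$ be the Pauli matrices, with subscripts numbering the three factors of $(\mathbb C^2)^{\otimes3}$. Take positive angles with $\vartheta_1+\vartheta_2+\vartheta_3=\pi$, and put $t_\alpha=\sqrt{\tan(\vartheta_\alpha/2)}$. Then
$$t_1^2t_2^2+t_2^2t_3^2+t_1^2t_3^2=1 .$$
The static solution, tabulated in Section 4.1 of [9], can be written as
$$
S=\frac{1+Z_1Z_2Z_3}{2}+\frac{1-Z_1Z_2Z_3}{2}\,\bigl(t_1t_2\,X_1X_2+t_2t_3\,Y_2Y_3+t_1t_3\,Y_1X_3\bigr). \tag{1}
$$
The three Pauli products in the bracket anticommute pairwise and commute with $Z_1Z_2Z_3$. So $S$ is Hermitian and $S^2=1$.

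Put $p=t_1t_2$, so that $0<p<1$. Formula (1) shows that
$$
[S,X_1Y_3]=[S,X_2X_3]=0,\qquad \operatorname{Tr}_3S=1+p\,X_1X_2 . \tag{2}
$$

A *vacuum* is a triple of unit vectors with $S(x\otimes y\otimes z)=x\otimes y\otimes z$. There is an elliptic curve of such triples [1, 6]. One example is the *empty* vacuum $x=y=z=|0\rangle$, on which the particles of [1] live. Another, checked by substitution, is
$$
x\propto(1,\varepsilon t_1),\qquad y\propto(1,\varepsilon/t_2),\qquad z\propto(1,\varepsilon t_3),\qquad \varepsilon=e^{i\pi/4}.
$$
This is the type of background produced by the degenerate operators of [4].

Fix any vacuum and a unit vector $z^\perp$ orthogonal to $z$. For spins $h,v\in\{0,1\}$, added modulo 2, put
$$
a_{hv}=X^hx\otimes X^vy,\qquad z^0_{hv}=Y^hX^vz,\qquad z^1_{hv}=Y^hX^vz^\perp .
$$
We claim that
$$
S(a_{hv}\otimes z^0_{hv})=a_{hv}\otimes z^0_{hv}, \tag{3}
$$
$$
S(a_{hv}\otimes z^1_{hv})=p\,a_{h+1,v+1}\otimes z^1_{hv}+b\otimes z^0_{hv}, \tag{4}
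$$
where $b\in\mathbb C^2\otimes\mathbb C^2$ is a vector whose form will not matter.

Relation (3) follows from the two symmetries in (2). To get (4), compute $(\operatorname{Tr}_3S)\,a_{hv}$ in the orthonormal basis $z^0_{hv},z^1_{hv}$. By (2) the result is $a_{hv}+p\,a_{h+1,v+1}$. By (3) the first basis vector contributes $a_{hv}$, so the second contributes $p\,a_{h+1,v+1}$.

## 2. Strings and their corners

The hedgehogs are the vertices of the cubic lattice in one plane orthogonal to $(1,1,1)$. We label them by their first two coordinates, $n=(i,j)$, and call them *sites*. Each site carries a space $(\mathbb C^2)^{\otimes 3}$, which belongs to one triangle of the kagome lattice.

The operator $T$ first applies $S$ at every site. It then moves each first factor one step east, to $n+e_1$, and each second factor one step north, to $n+e_2$. The third factors stay in place. This is one of the three variants of $T$ described in Section 3 of [5]. The rows and columns of sites are two of the three families of kagome lines.

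Put a spin $h_n$ on the edge entering $n$ from the west, and a spin $v_n$ on the edge entering from the south. We call the configuration a *string* $G$ if at every site there is a $g_n\in\{0,1\}$ with
$$
h_{n+e_1}=h_n+g_n,\qquad v_{n+e_2}=v_n+g_n .
$$
The edges of spin 1 then form broken lines, possibly several and possibly crossing. A site with $g_n=1$ is a *corner*, and $|G|$ is the number of corners. A corner is a birth if $h_n=v_n=0$, a death if $h_n=v_n=1$, and a turn otherwise.

The state of a string is the product vector
$$
|G\rangle=\bigotimes_n\; a_{h_nv_n}\otimes z^{g_n}_{h_nv_n}. \tag{5}
$$

## 3. Finite lattice: the whole spectrum

Let $R$ be any finite set of sites in the plane $\mathbb Z^2$ or in the cylinder $\mathbb Z^2/\mathbb Z(L,-L)$. In both cases $i+j$ is well defined and increases along every edge. Let $\mathcal H_R$ be the tensor product of the spaces of these sites.

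Fix the spins on the edges entering $R$. Fix also an arbitrary linear functional $f$ on the tensor product of the spaces $\mathbb C^2$ of the edges leaving $R$. The operator $T_R$ acts like $T$, with two boundary rules:

- the factors that leave $R$ are contracted with $f$;
- the vacated places are filled with $X^hx$ or $X^vy$, according to the incoming spins.

Once the incoming spins are fixed, a string in $R$ is determined by its set of corners, and this set is arbitrary. So there are $2^{|R|}$ strings. Let $\omega_G$ be the product of the vectors $X^hx$ and $X^vy$ over the outgoing edges of $G$.

**Theorem 1.** *The vectors $|G\rangle$ are part of an orthonormal basis of $\mathcal H_R$ in which $T_R$ is triangular. The diagonal element at $|G\rangle$ is*
$$
\rho_G=p^{|G|}f(\omega_G), \tag{6}
$$
*and all other diagonal elements vanish. Consequently, for $k\ge0$,*
$$
\det(\Lambda-T_R)=\Lambda^{8^{|R|}-2^{|R|}}\prod_G(\Lambda-\rho_G),\qquad \langle G|T_R^k|G\rangle=\rho_G^{\,k}. \tag{7}
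$$

*Proof.* We use induction on $|R|$, for all boundary data at once. If $R$ is empty, then $\mathcal H_R=\mathbb C$ and $T_R$ is the number $f$.

Otherwise choose a site $n\in R$ with the least $i+j$, and put $R'=R\setminus\{n\}$. Both edges entering $n$ come from outside $R$. Let their spins be $h$ and $v$, and omit these subscripts from $a$, $z^0$ and $z^1$.

For $g=0,1$ we define boundary data for $R'$. Put the spins $h+g$ and $v+g$ on the two edges leaving $n$. If such an edge enters $R'$, it becomes an incoming edge. If it leaves $R$, substitute its vector into the corresponding argument of $f$. All other data are kept. Call the resulting transfer matrix $T^{(g)}$.

By (3) and (4), for every $\psi\in\mathcal H_{R'}$,
$$
T_R(a\otimes z^0\otimes\psi)=a\otimes z^0\otimes T^{(0)}\psi,
$$
$$
T_R(a\otimes z^1\otimes\psi)\in p\;a\otimes z^1\otimes T^{(1)}\psi+a\otimes z^0\otimes\mathcal H_{R'} .
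$$
Moreover, the whole range of $T_R$ lies in $a\otimes\mathbb C^2\otimes\mathcal H_{R'}$, because the first two factors at $n$ are always filled with $a$.

Split $\mathcal H_R$ into $a\otimes z^0\otimes\mathcal H_{R'}$, then $a\otimes z^1\otimes\mathcal H_{R'}$, then the orthogonal complement of these two. In this splitting
$$
T_R=\begin{pmatrix}T^{(0)}&*&*\\0&p\,T^{(1)}&*\\0&0&0\end{pmatrix}.
$$
Use the inductive bases in the first two summands and any orthonormal basis in the third. The strings in $R$ are exactly the vectors $a\otimes z^g\otimes|G'\rangle$, where $G'$ is a string in $R'$ with the data of $T^{(g)}$. For these, $|G|=|G'|+g$ and the value of the boundary functional is unchanged. This proves the theorem. ∎

For $\rho_G\ne0$, let $\Phi_G$ be the image of $|G\rangle$ under the spectral projector of the eigenvalue $\rho_G$. That projector is a polynomial in $T_R$, so $\Phi_G$ equals $|G\rangle$ plus earlier basis vectors. Hence the $\Phi_G$ form a basis of the generalized eigenvectors with nonzero eigenvalues.

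**A rectangle.** Take the empty vacuum and require all boundary spins to be zero. Then $f(\omega_G)$ equals 1 for closed strings and 0 for the others. So the nonzero eigenvalues correspond one-to-one to *closed strings*.

On an $M\times N$ rectangle, a string is closed when every row and column contains an even number of corners. There are $2^{(M-1)(N-1)}$ such strings. We can count them by corners, by averaging $\prod_{i,j}(1+w\sigma_i\sigma'_j)$ over the signs $\sigma_i,\sigma'_j=\pm1$. The multiplicity of $p^\nu$ is thus the coefficient of $w^\nu$ in
$$
2^{-M-N}\sum_{r=0}^M\sum_{s=0}^N\binom Mr\binom Ns(1+w)^{MN-d}(1-w)^d,\qquad d=r(N-s)+s(M-r).
$$
At $w=p^k$ with $k\ge1$, this expression is the partition function $\operatorname{Tr}T_R^k$.

**A cylinder.** Take the band $0\le i+j<H$ on the cylinder, with the same boundary conditions. The translation $\tau$ by $(1,-1)$ commutes with $T_R$, so $\tau\Phi_G=\Phi_{\tau G}$. Suppose that the orbit of a closed string $G$ has length $\ell$, and let $\kappa^\ell=1$. The vectors
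$$
\sum_{m=0}^{\ell-1}\kappa^{-m}\,\Phi_{\tau^mG}
$$
give the joint spectrum $(p^{|G|},\kappa)$ of $T_R$ and $\tau$, with multiplicities. In particular, each such pair has a true joint eigenvector. So closed strings with nontrivial multipliers do exist on a finite lattice.

**Remark.** For the empty vacuum the proof allows the angles to depend on the site. Then $p^{|G|}$ becomes the product of the $p_n$ over the corners. For generic angles the nonzero eigenvalues are simple, and every $\Phi_G$ is a true eigenvector.

## 4. The marriage: any string, any eigenvalue

We return to the infinite plane. From now on we assume that the real numbers
$$
\mu_1=\langle x|Xx\rangle,\qquad \mu_2=\langle y|Xy\rangle
$$
are less than 1 in absolute value. This only says that $x$ and $y$ are not eigenvectors of $X$, and it holds in both examples of Section 1.

Fix a string $G_0$ with finitely many corners. It specifies the tails at infinity. Let $\mathcal F$ be the span of the product vectors that agree with $|G_0\rangle$ outside a finite set. The operator $T$ is unitary on $\mathcal F$.

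For a set $Q$ of sites, let $\mathcal F_Q$ be the span of those vectors that agree with $|G_0\rangle$ outside $Q$. Let $P_Q$ be the orthogonal projector onto it, so that $P_QP_{Q'}=P_{Q\cap Q'}$.

A *formal state* $\Psi$ is an arbitrary antilinear functional $\chi\mapsto\langle\chi|\Psi\rangle$ on $\mathcal F$. Its values are called *amplitudes*. We set $\langle\chi|T\Psi\rangle=\langle T^{-1}\chi|\Psi\rangle$ and $\langle\chi|P_Q\Psi\rangle=\langle P_Q\chi|\Psi\rangle$. We say that $\Psi$ is *supported* in $Q$ if $P_Q\Psi=\Psi$.

### Reduction to a rectangle

Below, $R=[i_0,i_1]\times[j_0,j_1]$ always contains the corners of $G_0$. The operator $P_RTP_R$ is then the $T_R$ of Section 3, with the incoming spins of $G_0$ and with $f=\langle\omega_{G_0}|\,\cdot\,\rangle$. We claim that for $\phi\in\mathcal F_R$ and $k\ge0$,
$$
P_RT^k\phi=T_R^k\phi,\qquad P_RT^{-k}\phi=(T_R^\dagger)^k\phi . \tag{8}
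$$

Consider the quadrants $Q^+=\{i\ge i_0,\ j\ge j_0\}$ and $Q^-=\{i\le i_1,\ j\le j_1\}$, whose intersection is $R$. Outside $R$ there are no corners, so (3) applies there. Since factors move only east and north,
$$
T\mathcal F_{Q^+}\subset\mathcal F_{Q^+},\qquad T^{-1}\mathcal F_{Q^-}\subset\mathcal F_{Q^-}. \tag{9}
$$
Taking adjoints in the second inclusion gives $P_{Q^-}T=P_{Q^-}TP_{Q^-}$. On $\mathcal F_{Q^+}$ the projectors $P_{Q^-}$ and $P_R$ coincide. Hence $P_RT\eta=T_RP_R\eta$ for all $\eta\in\mathcal F_{Q^+}$. Iterating proves the first formula in (8), and the second is its adjoint.

### The exceptional eigenvalues

By Theorem 1, the nonzero eigenvalues of the operators $T_R$ are the nonzero numbers
$$
\rho_G=p^{|G|}\mu_1^{\,r}\mu_2^{\,c}\qquad(0^0=1). \tag{10}
$$
Here $G$ runs over the strings with finitely many corners that agree with $G_0$ far to the west and south. The exponent $r$ counts the rows where $G$ and $G_0$ differ far to the east. The exponent $c$ counts the columns where they differ far to the north.

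We have $|\rho_G|<1$ unless $G$ has no corners and has the same tails as $G_0$. If such a string exists, call its state $\Omega$. Then $T\Omega=\Omega$, and 1 is a simple eigenvalue of each $T_R$. Let $\mathcal F'$ be the orthogonal complement of $\Omega$ in $\mathcal F$. If there is no $\Omega$, put $\mathcal F'=\mathcal F$. In both cases $T_R$ has spectral radius less than 1 on $\mathcal F'_R=\mathcal F'\cap\mathcal F_R$.

Let $\mathcal R$ be the set of numbers (10) other than 0 and 1. It is real and can accumulate only at 0. Call $\Lambda\ne0$ *admissible* if neither $\Lambda$ nor $1/\Lambda$ lies in $\mathcal R$. The whole unit circle is admissible. For the empty vacuum without tails, the excluded values are just $p^{\pm4},p^{\pm6},p^{\pm8},\dots$

### The eigenstates

For $\phi\in\mathcal F'$ and admissible $\Lambda$, define $\Psi_\Lambda(\phi)$ by its restrictions to all rectangles with $\phi\in\mathcal F_R$:
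$$
P_R\Psi_\Lambda(\phi)=(1-T_R/\Lambda)^{-1}\phi+\Lambda T_R^\dagger(1-\Lambda T_R^\dagger)^{-1}\phi . \tag{11}
$$
The inverses are taken on $\mathcal F'_R$. Since $T_R$ is triangular, each amplitude is a finite sum of products of matrix elements and known denominators.

**Theorem 2.**

*(a) Formula (11) defines a formal state, and $T\Psi_\Lambda(\phi)=\Lambda\Psi_\Lambda(\phi)$.*

*(b) Let $G$ be any string with the tails of $G_0$ and with $\nu\ge1$ corners. Then $\Psi_\Lambda(|G\rangle)\neq0$ for every admissible $\Lambda$. More precisely,*
$$
\langle G|\Psi_\Lambda(|G\rangle)\rangle=\frac{1-p^{2\nu}}{(1-p^\nu/\Lambda)(1-p^\nu\Lambda)} . \tag{12}
$$

*(c) For all $\phi,\chi\in\mathcal F'$ and all integers $k$,*
$$
\langle\chi|T^k\phi\rangle=\int_0^{2\pi}e^{ik\theta}\,\langle\chi|\Psi_{e^{i\theta}}(\phi)\rangle\,\frac{d\theta}{2\pi}. \tag{13}
$$
*Thus $T$ has purely absolutely continuous spectrum on the Hilbert space completion of $\mathcal F'$. The only possible normalizable eigenstate is $\Omega$.*

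*Proof.* First let $|\Lambda|=1$, and consider
$$
\Psi^+_\Lambda(\phi)=\sum_{k\ge0}\Lambda^{-k}T^k\phi,\qquad \Psi^-_\Lambda(\phi)=\sum_{k<0}\Lambda^{-k}T^k\phi .
$$
By (8) and the bound on the spectral radius, every amplitude of these series converges exponentially. Their restrictions to $R$ are the two terms of (11). The series have the following four properties.

1. Their restrictions to different rectangles are compatible.
2. By (9), $\Psi^\pm_\Lambda(\phi)$ is supported in $Q^\pm$ whenever $\phi\in\mathcal F_R$.
3. Telescoping gives $(1-T/\Lambda)\,\Psi^\pm_\Lambda(\phi)=\pm\phi$.
4. Since $T$ is unitary, $\langle\chi|\Psi_\Lambda(\phi)\rangle=\overline{\langle\phi|\Psi_{1/\bar\Lambda}(\chi)\rangle}$ for $\chi\in\mathcal F'$.

Amplitude by amplitude, these are identities between rational functions of $\Lambda$. So they persist for all admissible $\Lambda$, with $\Psi^\pm_\Lambda$ defined by the two terms of (11). Properties 1 and 3 prove (a).

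In (b), the string is one of the basis vectors of Theorem 1, so it is orthogonal to $\Omega$. Also $\rho_G=p^\nu$. By (7) and (8),
$$
\langle G|T^k|G\rangle=p^{\nu|k|}\quad\text{for all integers }k .
$$
Summing the two geometric series gives (12).

Formula (13) is Fourier inversion. It shows that every vector in the dense subspace $\mathcal F'$ has an absolutely continuous spectral measure. ∎

**Remark.** Take the empty vacuum and a string with a single birth, whose tails go east and north. This is the shape considered in [4]. Let $R$ consist of the corner alone. Then $T_R=|00\rangle\langle11|\,S$, where the bra and ket refer to the first two factors, and (11) gives
$$
P_R\Psi_\Lambda=\frac{1-p^2}{(1-p/\Lambda)(1-p\Lambda)}\,|001\rangle-\frac{\Lambda t_3}{1-p\Lambda}\bigl(t_2|100\rangle+it_1|010\rangle\bigr).
$$

## 5. Absence of other eigenstates

We now show that no other eigenstates exist, even if amplitudes may grow arbitrarily fast at infinity. When $\Omega$ is present, we assume $\langle\Omega|\Psi\rangle=0$. This is automatic for an eigenvalue $\Lambda\ne1$, and for $\Lambda=1$ it is achieved by subtracting a multiple of $\Omega$.

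**Theorem 3.** *Let $\Lambda$ be admissible, and let $\Psi$ be a formal state with $T\Psi=\Lambda\Psi$. For every rectangle $R$ there is a $\phi\in\mathcal F'$ with $P_R\Psi=P_R\Psi_\Lambda(\phi)$. In other words, the eigenspace is the closure of the family (11) under convergence of amplitudes.*

*Proof.* The vectors $P_R\Psi_\Lambda(\phi)$ form a subspace of the finite-dimensional space $\mathcal F'_R$. Let $\chi\in\mathcal F'_R$ be orthogonal to that subspace. It suffices to show that $\langle\chi|\Psi\rangle=0$.

The number $\Lambda'=1/\bar\Lambda$ is also admissible. By property 4 we have $\Psi_{\Lambda'}(\chi)=0$. So we may put
$$
\eta=\Psi^+_{\Lambda'}(\chi)=-\Psi^-_{\Lambda'}(\chi).
$$
By property 2, $\eta$ is supported both in $Q^+$ and in $Q^-$. It is therefore supported in $R$, and is an ordinary vector of $\mathcal F_R$.

By property 3, $\chi=(1-\bar\Lambda T)\eta$. Hence
$$
\langle\chi|\Psi\rangle=\langle\eta|\Psi\rangle-\Lambda\langle T\eta|\Psi\rangle=\langle\eta|\Psi\rangle-\langle T\eta|T\Psi\rangle=0 .
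$$
∎

## 6. Closed strings: a second multiplier

Let $G_0$ be the empty string, in any vacuum allowed in Section 4. The translation $\tau$ by $(1,-1)$ now acts on $\mathcal F'$ and commutes with $T$.

Give $\mathcal F$ the product basis made from $x,y,z$ and three unit vectors orthogonal to them. The translations $\tau^m$ permute freely all basis vectors except $\Omega$. For $\kappa\ne0$ put
$$
\Sigma_\kappa=\sum_{m\in\mathbb Z}\kappa^{-m}\tau^m,\qquad \Psi_{\Lambda,\kappa}(\phi)=\Sigma_\kappa\Psi_\Lambda(\phi).
$$
A given site lies in only finitely many of the quadrants $\tau^mQ^\pm$. So, by property 2, every amplitude of $\Sigma_\kappa\Psi^\pm_\Lambda(\phi)$ is a finite sum.

**Theorem 4.** *For every admissible $\Lambda$ and every $\kappa\neq0$, the state $\Psi_{\Lambda,\kappa}(\phi)$ has multiplier $\Lambda$ under $T$ and multiplier $\kappa$ under $\tau$. If $G$ is a closed string with at least one corner, the amplitude of $|G\rangle$ in $\Psi_{\Lambda,\kappa}(|G\rangle)$ is (12), so this state is nonzero. Every joint eigenstate with these multipliers that is orthogonal to $\Omega$ agrees, on any given rectangle, with some $\Psi_{\Lambda,\kappa}(\phi)$.*

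*Proof.* The first statement follows from Theorem 2(a) and the form of $\Sigma_\kappa$.

For the second, it suffices to show that $\langle G|T^k\tau^m|G\rangle=0$ when $m\ne0$. By complex conjugation we may assume $k\ge0$. Let $m>0$, and consider the westernmost column containing a corner of $G$. By (9), $T^k\tau^m|G\rangle$ equals the vacuum in that column. But $|G\rangle$ has the factor $z^\perp$ at the lowest corner of the column, so the scalar product vanishes. For $m<0$, use the southernmost row instead.

For the third, we follow the proof of Theorem 3. Let $\Psi$ be a joint eigenstate, and let $\chi\in\mathcal F'_R$ be orthogonal to all $\Psi_{\Lambda,\kappa}(\phi)$. Put $\Lambda'=1/\bar\Lambda$ and $\kappa'=1/\bar\kappa$. Property 4 gives
$$
\Sigma_{\kappa'}\Psi^+_{\Lambda'}(\chi)=-\Sigma_{\kappa'}\Psi^-_{\Lambda'}(\chi).
$$
The right side is supported in the half-plane $D=\{i+j\le i_1+j_1\}$, which is invariant under $\tau$. So the left side equals $\Sigma_{\kappa'}\eta$, where $\eta=P_D\Psi^+_{\Lambda'}(\chi)$. This $\eta$ belongs to $\mathcal F'$, because $Q^+\cap D$ is finite.

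Now apply $1-\bar\Lambda T$ and use property 3. We find that
$$
\chi_1=\chi-(1-\bar\Lambda T)\eta\quad\text{satisfies}\quad\Sigma_{\kappa'}\chi_1=0 .
$$
Since $\tau\Psi=\kappa\Psi$, the state $\Psi$ is a formal linear combination of the $\Sigma_\kappa e$, with one basis vector $e\neq\Omega$ from each orbit. For each of them,
$$
\langle\chi_1|\Sigma_\kappa e\rangle=\overline{\langle e|\Sigma_{\kappa'}\chi_1\rangle}=0 .
$$
Thus $\langle\chi_1|\Psi\rangle=0$. As in Theorem 3, $(1-\bar\Lambda T)\eta$ is also orthogonal to $\Psi$. Hence $\langle\chi|\Psi\rangle=0$. ∎

## 7. Discussion

The marriage of [4] concerned a string with one birth, in one background. Here a string may have any finite number of births, deaths and turns, and the vacuum is arbitrary apart from the restriction in Section 4. The amplitudes are rational functions of the eigenvalue, and no divergent sum has to be assigned a value.

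Theorem 3 covers every eigenstate with an admissible eigenvalue and well-defined amplitudes in one of our spaces $\mathcal F$. This includes the particle states of [1]. It also includes the states of [4, 5] whenever their sums define such amplitudes.

The other two variants of $T$ are treated in the same way. One uses $\operatorname{Tr}_1S=1+t_2t_3Y_2Y_3$ or $\operatorname{Tr}_2S=1+t_1t_3Y_1X_3$, together with the third symmetry $Y_1Y_2$ of $S$. So the tails may run along any two of the three kagome directions. The proofs need only unitarity, relations (2) and a vacuum; the tetrahedron equation itself is not used.

Several questions are not settled here. The torus is beyond the method, because it has no first site with which to start the induction. We have not found the Jordan form of $T_R$ for homogeneous angles, nor classified the eigenstates at the excluded values of $\Lambda$. Finally, we diagonalize at most two of the three translations of the cubic lattice. Diagonalizing the third is a natural place to look for a use of the tetrahedron equation.
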